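\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\SKb}{\overline{\mathrm{SK}}}
\newcommand{\LAsy}{\mathrm{LAsy}}
\newcommand{\Tor}{\operatorname{Tor}}
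\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\title{Cut-and-paste invariants of manifolds over special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify closed unoriented manifolds of even dimension at least six up to cutting and pasting over $B\Gamma$, for every finitely generated subgroup $\Gamma$ of a right-angled Artin group. The Euler characteristic does not suffice, and the one missing invariant is the Witt class of the mod $2$ $L^2$-intersection form. We deduce that a closed aspherical manifold of such a dimension and with such a fundamental group is bordant over itself to a mapping torus if and only if its Euler characteristic vanishes. We also show that an aspherical open book with virtually special fundamental group has Euler characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
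\tableofcontents

\section{Introduction}

Karras, Kreck, Neumann and Ossa \cite{KKNO} asked which invariants of a closed manifold survive when it is cut along a hypersurface and reglued. For unoriented manifolds they found only the Euler characteristic. The question is much harder when a group acts. Merling, Ng, Semikina, Send\'on Blanco and Williams \cite{MNSSW} lifted the equivariant cut-and-paste groups to $K$-theory spectra, and they stress the problem of describing all equivariant invariants. For finite groups, they recall Kosniowski's conjecture \cite{Kos} that the Euler characteristics of the strata suffice. The basic case of the problem is that of free actions. Free cocompact $\Gamma$-manifolds are classified by the singular cut-and-paste group $\SK_n(B\Gamma)$, and this paper concerns that group for infinite $\Gamma$.

Neumann \cite{Neu} showed that $\SK_n(X)$ vanishes for odd $n$, and computed the oriented group for $n=2$. In even dimensions $n\geq 6$ the problem is tied to open book decompositions. Quinn \cite{Qui} and Ranicki \cite{Ran98} reduced it to a Witt group of asymmetric forms over the group ring, which is infinitely generated already for the trivial group. The known invariants are mainly real signatures of oriented manifolds, such as Lusztig's \cite{Lus}; see \cite{LLK}. Using these, Manin, Tshishiku and Weinberger \cite{MTW} recently showed that locally symmetric manifolds of groups with discrete series are not open books. Kastenholz \cite{Kas} obstructs open books in dimension four by simplicial volume. These results give necessary conditions only, and they say nothing about the unoriented groups.

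We give a complete invariant for a large class of groups. Call a group \emph{special} if it is finitely generated and embeds in a right-angled Artin group. This includes the fundamental groups of compact special cube complexes \cite{HW}. Finitely generated Coxeter groups and cubulated hyperbolic groups are virtually special. If $\Gamma$ is special, then $\F_2\Gamma$ lies in a canonical division ring with involution $\D_{\F_2\Gamma}$, and homology with these coefficients is known as mod $2$ $L^2$-homology. A closed $2k$-manifold $M$ with a map to $B\Gamma$ has a nonsingular hermitian intersection form on $H_k(M;\D_{\F_2\Gamma})$. Let $\omega(M)$ be its class in the Witt group $W(\D_{\F_2\Gamma})$ of hermitian forms modulo metabolic ones.

\begin{introthm}\label{thmA}
Let $\Gamma$ be special and let $n\geq 6$ be even. Then
\[
(\chi,\omega)\colon \SK_n(B\Gamma)\longrightarrow \Z\oplus W(\D_{\F_2\Gamma})
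\]
is injective. A closed $n$-manifold $M$ is bordant over $B\Gamma$ to a mapping torus if and only if $\omega(M)=0$.
\end{introthm}

The second invariant is needed. For a closed orientable hyperbolic surface $\Sigma$ we find $\SK_n(\Sigma)\cong\Z\oplus\Z/2$ for all even $n\geq2$ (Example~\ref{ex:surface}). So the analogue of Kosniowski's conjecture for infinite groups fails in all these dimensions. For aspherical manifolds, Theorem~\ref{thmA} leads to a numerical criterion.

\begin{introthm}\label{thmB}
Let $M$ be a closed aspherical manifold of even dimension $n\geq 6$ with special fundamental group. The following are equivalent:
\begin{enumerate}
\item $\chi(M)=0$;
\item the class of $(M,\id)$ in $\SK_n(M)$ is zero;
\item $(M,\id)$ is bordant over $M$ to a mapping torus;
\item some closed open book maps to $M$ with odd degree.
\end{enumerate}
Moreover, (4) implies (1) in every even dimension, and whenever $\pi_1M$ is virtually special.
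\end{introthm}

\begin{introcor}\label{corC}
A closed aspherical open book with virtually special fundamental group has Euler characteristic zero. If $M$ is closed and aspherical, of even dimension at least $4$, and $\pi_1M$ is special, then $M\times\RP^2$ is an open book if and only if $\chi(M)=0$.
\end{introcor}

For oriented manifolds the same method works up to torsion, with the usual $L^2$-homology. We write $\SKb^{SO}_n(X)$ for oriented bordism modulo mapping tori, and $W^{\pm}$ for the Witt group of $\pm$-hermitian forms.

\begin{introthm}\label{thmD}
Let $\Gamma$ be special and let $n=2k\geq 6$. The kernel of
\[
\omega\colon\SKb^{SO}_n(B\Gamma)\longrightarrow W^{(-1)^k}(\D_{\Q\Gamma})
\]
is a torsion group. In particular, if a closed oriented $n$-manifold $M$ has virtually special fundamental group and $b_k^{(2)}(M)=0$, then a nonzero multiple of $M$ is bordant over $B\pi_1M$ to a mapping torus.
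\end{introthm}

The proofs combine three ideas. First, for any group, Quinn's obstruction vanishes as soon as it vanishes with coefficients in every abelian category with duality. This lets us pass from $\Z$ to $\F_2$. Second, a Lagrangian over the division ring can be spread out over a Novikov ring of a subgroup of odd index. Here we rely on the main technical result behind Kielak's virtual fibring theorem \cite{Kie}, and on a device of Ranicki \cite{Ran98}. Third, the intersection form of an aspherical manifold is anisotropic in characteristic two.

The third point is closely related to recent work. Singer's vanishing theorem for virtually special groups was proved in \cite[Corollary 9.8]{Links}, see also \cite{Singer}, and the middle square over $\D_{\F_2\Gamma}$ appears in \cite[Corollary 9.9]{Links}. We claim no originality for the vanishing or for anisotropy itself. We give a short proof because we need a version for maps. Witt classes over division rings of fractions go back to Cochran, Orr and Teichner \cite{COT}. For free abelian groups, a relation between such classes and $L^2$-acyclic manifolds was announced by Cappell, Davis and Weinberger.

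Our methods do not classify manifolds in dimension four, and they leave open the torsion in Theorem~\ref{thmD}. In particular we do not prove the ``if'' part of the following statement.

\begin{conj}
A closed aspherical manifold of dimension at least $6$ with special fundamental group is an open book if and only if its Euler characteristic is zero.
\end{conj}

\subsection*{Overview}
Section~\ref{sec:abelian} expresses Quinn's obstruction in terms of abelian categories. Section~\ref{sec:division} collects what we need about the division ring of a special group. Theorems~\ref{thmA} and~\ref{thmD} are proved in Section~\ref{sec:complete}. Section~\ref{sec:aspherical} treats aspherical manifolds and contains the proofs of Theorem~\ref{thmB} and Corollary~\ref{corC}.

\begin{conv}
Manifolds are smooth, and unoriented unless we say otherwise. They may be disconnected, except when they are aspherical. A \emph{mapping torus} is a closed manifold that fibres over the circle; when it is a manifold over $X$, the map to $X$ is arbitrary. The rings over which we count ranks admit homomorphisms to fields, so ranks of free modules are well defined.
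\end{conv}

\section{Quinn's obstruction and abelian categories}\label{sec:abelian}

In this section the fundamental group is arbitrary. We reduce the vanishing of a cut-and-paste class to a question about forms in abelian categories.

\subsection{Cut-and-paste groups and open books}
Let $X$ be a connected CW complex. The group $\SK_n(X)$ is the Grothendieck group of closed $n$-manifolds with a map to $X$, modulo the relation that identifies $M_1\cup_\varphi M_2$ with $M_1\cup_\psi M_2$ when the two maps to $X$ are homotopic on each piece. Its quotient by boundaries is $\SKb_n(X)$. For even $n$ we have, by \cite[Chapter 1]{KKNO},
\begin{equation}\label{eq:SK}
0\to\Z\to\SK_n(X)\to\SKb_n(X)\to0,\qquad
\SKb_n(X)=\mathfrak N_n(X)/\{\text{mapping tori}\}.
\end{equation}
Here $\mathfrak N_n$ is unoriented bordism, and $\Z$ is generated by the sphere with a constant map.

An \emph{open book} is a closed manifold $T(h)\cup(\partial P\times D^2)$, where $T(h)$ is the mapping torus of a diffeomorphism $h$ of $P$ that fixes $\partial P$. We allow $\partial P=\emptyset$. Attaching $P\times D^2$ along $\partial P\times D^2$ gives a bordism to the mapping torus of $h\cup\id$ on the double of $P$. Any map to $X$ extends over this bordism, because the binding bounds a page. So open books are zero in $\SKb_n(X)$, and likewise in $\SKb_n^{SO}(X)$.

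Let $R$ be a ring with involution. A \emph{complex} over $R$ is a bounded complex of finitely generated projective right modules, and it is \emph{free} if these modules are free. Its dual is given by $(DC)_i=(C_{-i})^*$.

\begin{definition}
A \emph{self-dual complex} is a free complex $C$ with a chain equivalence $\lambda\colon C\to DC$. No symmetry is required. It is a \emph{form} if it is concentrated in degree $0$. A \emph{Lagrangian} of $C$ is a chain map $e\colon E\to C$ such that
\[
E\xrightarrow{\ e\ }C\xrightarrow{De\circ\lambda}DE
\]
is part of an exact triangle in the homotopy category. Put $-C=(C,-\lambda)$. We call $C$ and $C'$ \emph{cobordant} if $C\oplus-C'$ has a Lagrangian with $E$ free.
\end{definition}

Let $M$ be a closed $2k$-manifold over $X$, and let $\pi=\pi_1X$. We regrade the chains of the $\pi$-cover of $M$ so that degree $k$ becomes degree $0$. Poincar\'e duality then gives a self-dual complex $C(M;\F_2\pi)$, and also $C(M;\Z\pi)$ if $M$ is oriented. Using the orientation cover as well, we always obtain a self-dual complex over $\Z[\pi\times C_2]$, where the generator $t$ of $C_2$ has $\bar t=-t$. A null-bordism of $M$ gives a free Lagrangian of each of these complexes. So does the inclusion of the fibre when $M$ is a mapping torus.

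\begin{theorem}[{\cite[Theorem 1.1]{Qui}, \cite[Chapters 28--30]{Ran98}}]\label{thm:quinn}
The cobordism classes of self-dual complexes over $R$ form a group $\LAsy(R)$, and every class contains a form. Let $M$ be a closed connected manifold of even dimension at least $6$, and give $\Z\pi_1M$ the involution $\bar g=w_1(g)g^{-1}$. If $C(M;\Z\pi_1M)$ is zero in $\LAsy(\Z\pi_1M)$, then $M$ is an open book.
\end{theorem}

Ranicki restricts the degrees in which his complexes live. By the periodicity of his groups, this makes no difference.

\subsection{Neutral complexes}
Let $\A$ be a small abelian category with a duality $*$. A \emph{form} in $\A$ is an isomorphism $H\to H^*$, again with no symmetry. For a subobject $U\subseteq H$ put $U^\perp=\ker(H\to H^*\to U^*)$. This is an order-reversing bijection on subobjects, and $H/U^\perp\cong U^*$. We call $U$ a \emph{Lagrangian} if $U=U^\perp$. Put
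\[
\bar K(\A)=K_0(\A)/\{y^*-y\}.
\]

\begin{lemma}\label{lem:cancel}
Any two Lagrangians of a form have the same class in $\bar K(\A)$. If the forms $H\oplus H'$ and $H'$ have Lagrangians, then so does $H$.
\end{lemma}

\begin{proof}
If $U,U'\subseteq H$ are Lagrangians, then $U\to H/U'\cong U'^*$ has kernel $U\cap U'$ and cokernel $H/(U+U')\cong(U\cap U')^*$. This proves the first claim. Now let $L\subseteq H\oplus H'$ and $U'\subseteq H'$ be Lagrangians. The operation $\perp$ exchanges $0\oplus U'$ and $H\oplus U'$. By the modular law, $(L\cap(H\oplus U'))+(0\oplus U')$ is a Lagrangian. It has the shape $U\oplus U'$, and $U$ is a Lagrangian of $H$.
\end{proof}

Consider pairs $(H,\xi)$, where $H$ is a form and $\xi\in\bar K(\A)$. Call such a pair \emph{trivial} if $H$ has a Lagrangian $U$ with $[U]+\xi=0$. Under direct sum, pairs modulo trivial pairs form a group $Q(\A)$; the inverse of $(H,\xi)$ is $(-H,-\xi-[H])$. By Lemma~\ref{lem:cancel}, only trivial pairs represent zero. Write $h(\xi)$ for the class of $(0,\xi)$. If $H$ has a Lagrangian $U$, then $(H,\xi)=h([U]+\xi)$.

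A \emph{coefficient system} for $R$ is an object $V$ of some $\A$, with a ring map $R\to\operatorname{End}(V)$ and a symmetric form $b\colon V\to V^*$ such that $b\circ\bar r=r^*\circ b$. For a self-dual complex $C$, the objects $H_i=H_i(C\otimes_RV)$ satisfy $H_i\cong H_{-i}^*$. We define the quadratic Euler characteristic
\[
q(C,V)=\Big(H_0,\ \sum_{i>0}(-1)^i[H_i]\Big)\in Q(\A).
\]

\begin{lemma}\label{lem:triangle}
Let $E$ be a bounded complex in $\A$. Suppose that $E\to C\otimes V\to E^*$ is part of an exact triangle in the derived category, and that the second map is the duality followed by the dual of the first. Then $q(C,V)=h(\chi(E))$.
\end{lemma}

\begin{proof}
The image $U$ of $H_0(E)$ in $H_0$ is a Lagrangian, by exactness. Now take the alternating sum in the exact sequence
\[
\cdots\to H_1(E)\to H_1\to H_{-1}(E)^*\to H_0(E)\to U\to0.\qedhere
\]
\end{proof}

\begin{definition}
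A self-dual complex $C$ is \emph{neutral} if $\chi(C)=2m$ is even and $q(C,V)=m\,h[V]$ for every coefficient system $V$.
\end{definition}

Neutrality is a cobordism invariant. Indeed, let $E$ be a free Lagrangian of $C\oplus-C'$. Then $2\chi(E)=\chi(C)+\chi(C')$. Applying Lemma~\ref{lem:triangle} to $E$, and to the diagonal of $C'\oplus-C'$, gives
\[
q(C,V)-q(C',V)=\tfrac12\big(\chi(C)-\chi(C')\big)\,h[V].
\]
In particular, complexes that are zero in $\LAsy(R)$ are neutral.

\subsection{The free abelian category}

\begin{theorem}\label{thm:neutral}
A neutral complex is zero in $\LAsy(R)$.
\end{theorem}

\begin{proof}
We need only one coefficient system. Let $\A$ be the free abelian category on $R$, that is, the category of finitely presented additive functors from finitely presented left $R$-modules to abelian groups. Let $V$ be the forgetful functor. The Auslander--Gruson--Jensen duality and the involution give $\A$ a duality for which $V$ is a coefficient system. The projectives of $\A$ are the representable functors, and every object has a finite projective resolution. See \cite{Ade} and \cite[Chapter 10]{Pre}.

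Call a free complex \emph{short} if it is concentrated in degrees $0$ and $-1$. For short $P$, put $Z(P)=H_0(P\otimes V)$. This is the functor $\Hom(M_P,-)$, where $M_P$ is the left module presented by the transpose of the differential. So the objects $Z(P)$ are exactly the projectives. Every morphism $Z(P)\to Z(P')$ comes from a chain map, which is unique up to homotopy if $P'_{-1}=0$. We also use the following form of Schanuel's trick.
\begin{itemize}
\item[$(\dagger)$] If two maps $u\colon X\to Y$ and $u'\colon X'\to Y$ in an additive category factor through each other, then $(u,0)$ and $(0,u')$ differ by an automorphism of $X\oplus X'$.
\end{itemize}
Indeed, each differs from $(u,u')$ by a triangular automorphism.

\emph{Step 1.} Let $K^\oplus$ be the Grothendieck group of homotopy types of short complexes under direct sum. We claim that $P\mapsto([Z(P)],\chi(P))$ is an isomorphism
\[
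K^\oplus\cong K_0(\A)\oplus\Z.
\]
It is onto, since projectives generate $K_0(\A)$ and the module $R$ placed in degree $-1$ maps to $(0,-1)$. Suppose that $P$ and $P'$ have the same image. The group $K_0(\A)$ is the Grothendieck group of projectives, so after adding one complex to both we may assume $M_P\cong M_{P'}$. Apply $(\dagger)$ to the generators of these two presentations, and then to the relations. This shows that $P$ and $P'$ become homotopy equivalent after adding free modules in degree $-1$. The added ranks are equal because $\chi(P)=\chi(P')$. The claim follows.

Let $TP$ be the short complex obtained by shifting $DP$ down by one. Then $Z(TP)=H_{-1}(P\otimes V)^*$, so $T$ acts on $K^\oplus$ as the involution
\[
T(y,c)=(y^*-c[V],\,-c).
\]

\emph{Step 2.} By Theorem~\ref{thm:quinn} we may assume that our neutral complex is a form $(F,\lambda)$, of rank $2m$. Then $F\otimes V$ has a Lagrangian $U$ with $[U]=m[V]+y^*-y$ for some $y\in K_0(\A)$. Choose a short complex $P$ and a map $f\colon P\to F$ such that $Z(P)$ has image $U$. Let $f^\vee\colon P^\vee\to F$ be the homotopy fibre of $Df\circ\lambda\colon F\to DP$. The complex $P^\vee$ is short. Since $U=U^\perp$, there is an exact sequence
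\[
0\to Z(TP)\to Z(P^\vee)\to U\to0.
\]
This has two consequences. First, $Z(P)$ and $Z(P^\vee)$ are projectives with the same image, so $f$ and $f^\vee$ factor through each other up to homotopy. Second,
\[
[P^\vee]-[TP]=([U],2m)=(T-1)(y,-m)\quad\text{in }K^\oplus.
\]
Hence $[P^\vee]-[P]=(1-T)x$ for some $x\in K^\oplus$. Adding elements $[Y\oplus TY]$ to $x$ does not change this equation. We can therefore find a short complex $X$ with
\begin{equation}\label{eq:X}
P\oplus X\simeq P^\vee\oplus TX.
\end{equation}

\emph{Step 3.} Put $E=P\oplus X\oplus P^\vee\oplus TP^\vee$ and $e=(f,0,0,0)\colon E\to F$. The homotopy fibre of $De\circ\lambda$ is
\[
(f^\vee,0,0,0)\colon P^\vee\oplus TX\oplus TP^\vee\oplus P^\vee\to F.
\]
By $(\dagger)$, the map $e$ is isomorphic over $F$ to $(f^\vee,0,0,0)$ on $P^\vee\oplus P\oplus X\oplus TP^\vee$. By \eqref{eq:X}, this is isomorphic over $F$ to the homotopy fibre. So $e$ is a free Lagrangian.
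\end{proof}

\subsection{Change of coefficients}

\begin{prop}\label{prop:coeff}
Let $\pi$ be a group.
\begin{enumerate}
\item Give $\Z[\pi\times C_2]$ an involution with $\bar t=-t$ and $\bar g=\pm g^{-1}$ for $g\in\pi$. A self-dual complex $C$ over this ring is neutral if its reduction to $\F_2\pi$ is neutral.
\item Let $C=C(M;\Z\pi)$ for an oriented $M$. If $C\otimes\Q$ is neutral, then the sum of $16$ copies of $C$ is neutral.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $V$ be a coefficient system, and put $I=(1-t)V$. Then $I^\perp=\ker(1+t)$ contains $I$. The quotient $V'=I^\perp/I$ is killed by $1+t$ and by $1-t$, so it is a coefficient system for $\F_2\pi$. The object $I^\perp$ is an invariant Lagrangian of $V\oplus-V'$, and the diagonal is one of $V'\oplus-V'$. Tensor these with $C$ and apply Lemma~\ref{lem:triangle}. We get
\[
q(C,V)-q(C,V')=\chi(C)\,h[I].
\]
Since $[V]-[V']=2[I]$ in $\bar K(\A)$, the claim follows.

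(2) Let $V$ be a coefficient system in $\A$. The form $H_0=H_0(C\otimes V)$ is symmetric up to sign. Consider the quotient of $\A$ by the Serre subcategory of objects killed by some positive integer. There $V$ is a coefficient system for $\Q\pi$, so $H_0$ acquires a Lagrangian. Represent it by $U_0\subseteq H_0$ and put $U=U_0\cap U_0^\perp$. Then $U\subseteq U^\perp$, and $U^\perp/U$ is killed by an integer $N>0$. As $-1$ is a sum of four squares modulo $N$, there is an integral $4\times4$ matrix $J$ with $J^{\mathsf T}J\equiv-1$. Its graph is a Lagrangian of $(U^\perp/U)^8$, and so $H_0^8$ has a Lagrangian. Thus $8q(C,V)=h(\xi)$, where $2\xi=8\chi(C)[V]$ by a count of classes in $\bar K(\A)$. Multiply by two.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $M$ be a closed manifold over $X$ of even dimension $n\geq6$, and let $\pi=\pi_1X$.
\begin{enumerate}
\item $[M]=0$ in $\SKb_n(X)$ if and only if $C(M;\F_2\pi)$ is neutral.
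\item If $M$ is oriented and $C(M;\Q\pi)$ is neutral, then $16[M]=0$ in $\SKb^{SO}_n(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
Boundaries and mapping tori have free Lagrangians, which gives one direction of (1). Conversely, let $C(M;\F_2\pi)$ be neutral. By Proposition~\ref{prop:coeff} and Theorem~\ref{thm:neutral}, the complex of $M$ is zero in $\LAsy(\Z[\pi\times C_2])$. A null-cobordism consists of finitely many matrices satisfying finitely many equations. So we may replace $X$ by a finite connected subcomplex, and then $\pi$ is finitely presented. Map $M$ to $X\times\RP^\infty$, using the orientation cover for the second factor. By surgery on $0$-spheres and circles over this space, we make $M$ connected with fundamental group $\pi\times C_2$. Its class in $\LAsy$ is unchanged. By Theorem~\ref{thm:quinn}, $M$ is now an open book. The proof of (2) is the same, without the factor $C_2$.
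\end{proof}

\section{Division rings of special groups}\label{sec:division}

In this section $\F$ is a field and $\Gamma$ is a subgroup of a finitely generated right-angled Artin group. We show that Lagrangians over the division ring of $\F\Gamma$ can be approximated over $\F\Gamma$, and we recall Kielak's theorem.

\subsection{Universal localization}
The group $\Gamma$ is residually torsion-free nilpotent. By \cite{JZ}, see also \cite[Section 2]{FSP}, the ring $\F\Gamma$ embeds in a Hughes-free division ring $\D=\D_{\F\Gamma}$ with the following properties.
\begin{itemize}
\item $\D$ is generated by $\F\Gamma$ as a division ring, and for $H\leq\Gamma$ the division subring generated by $\F H$ is $\D_{\F H}$.
\item $\D$ is \emph{universal}: a square matrix over $\F\Gamma$ that becomes invertible over some division ring is invertible over $\D$.
\end{itemize}
For $\F=\Q$ this is Linnell's ring, and dimensions of homology over it are the $L^2$-Betti numbers (see \cite[Section 1]{OS}). Let $\sigma$ be the set of square matrices over $\F\Gamma$ that are invertible over $\D$. The next result is assembled from known facts; the graph of rings construction is taken from \cite[Section 3]{FSP}.

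\begin{prop}\label{prop:flat}
The ring $\D$ is the universal localization $\sigma^{-1}\F\Gamma$. Moreover, $\D\otimes_{\F\Gamma}\D=\D$ and $\Tor_i^{\F\Gamma}(\D,\D)=0$ for $i>0$.
\end{prop}

\begin{proof}
We induct on the number of generators of the ambient right-angled Artin group, the trivial group being clear. The ambient group is an HNN extension of a right-angled Artin group with one generator fewer. So $\Gamma$ is the fundamental group of a graph of groups whose vertex groups $\Gamma_v$ and edge groups $\Gamma_e$ satisfy the proposition.

Let $S$ be the fundamental ring of the corresponding graph of division rings $\D_{\F\Gamma_v}$, $\D_{\F\Gamma_e}$. By induction and the universal properties, $S$ is the localization of $\F\Gamma$ at the sets $\sigma$ of the vertex groups. The fundamental ring of a graph of division rings is a semifir \cite[Section 3]{FSP}; for an infinite graph, take a direct limit. Inverting the full matrices over a semifir gives a division ring $E$ \cite[Chapter 7]{Coh}. By Cramer's rule, every square matrix over $S$ is stably associated to one over $\F\Gamma$. Hence $E$ is the localization of $\F\Gamma$ at a set of matrices. They lie in $\sigma$, since $\D$ is universal. We obtain a homomorphism $E\to\D$ under $\F\Gamma$, and it is an isomorphism since $\F\Gamma$ generates $\D$.

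The statements about $\Tor_0$ and $\Tor_1$ hold for every universal localization \cite[Chapter 4]{Sch}. The ring $\D$ is free on each side over $\D_{\F\Gamma_v}$ and $\D_{\F\Gamma_e}$. So by induction the groups $\Tor_i(\D,\D)$ over $\F\Gamma_v$ and $\F\Gamma_e$ vanish for $i>0$. The Mayer--Vietoris sequence of the graph of groups, with coefficients in $\D\otimes_\F\D$, now gives the vanishing for $i\geq2$.
\end{proof}

By universality, $\sigma$ is closed under conjugate transposition. So the involution $g\mapsto g^{-1}$ extends to $\D$.

\begin{lemma}\label{lem:lift}
Let $(C,\lambda)$ be a self-dual complex over $\F\Gamma$, and suppose that the form on $H_0(C\otimes\D)$ has a Lagrangian. Then there are a free complex $P$, a chain map $f\colon P\to C$ and a finite set $\sigma_0\subseteq\sigma$ such that the sequence
\begin{equation}\label{eq:PCP}
P\xrightarrow{\ f\ }C\xrightarrow{Df\circ\lambda}DP
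\end{equation}
has null-homotopic composite over $\F\Gamma$, and is split exact in the homotopy category over $\sigma_0^{-1}\F\Gamma$.
\end{lemma}

\begin{proof}
Over $\D$, the complex $C$ is equivalent to its homology. Let $L$ be the sum of the Lagrangian and all the homology in negative degrees. Then $L\to C\otimes\D\to DL$ is split exact.

Consider the Verdier quotient of the homotopy category of complexes over $\F\Gamma$ by the thick subcategory generated by the cones of $\sigma$. By the vanishing of $\Tor$ in Proposition~\ref{prop:flat} and a theorem of Neeman and Ranicki \cite{NR}, it maps fully faithfully to the homotopy category over $\D$. So morphisms over $\D$ are fractions. Write $L=L_0\otimes\D$ with $L_0$ free, and represent the inclusion of $L$ by a diagram $L_0\leftarrow P\xrightarrow{f}C$ whose first map is an equivalence over $\D$. The composite in \eqref{eq:PCP} vanishes over $\D$. It therefore vanishes over $\F\Gamma$ after we precompose $f$ with a suitable further equivalence over $\D$.

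To make $P$ free up to homotopy, add to it the cone of $P\to L_0$, mapping to $C$ by zero. This summand is acyclic over $\D$, and the sum has the class of $L_0$ in $K_0$. Finally, a splitting of \eqref{eq:PCP} over $\D$ involves finitely many matrices and equations, and $\D$ is the direct limit of the rings $\sigma_0^{-1}\F\Gamma$.
\end{proof}

\subsection{Novikov rings}
For a homomorphism $\psi\colon H\to\Z$, consider the map of rings with involution
\[
\Delta_\psi\colon\F H\to\F H[z^{\pm1}],\qquad h\mapsto hz^{\psi(h)},\qquad \bar z=z^{-1}.
\]
It extends to maps from the Novikov rings of $\psi$ and $-\psi$ to $\F H((z))$ and $\F H((z^{-1}))$. An \emph{RFRS chain} in $\Gamma$ is a descending sequence $\Gamma=H_0\geq H_1\geq\cdots$ of normal subgroups of finite index, with trivial intersection, such that $H_{i+1}$ contains the kernel of $H_i\to H_1(H_i;\Q)$.

\begin{theorem}[{\cite[Sections 4--5]{Kie}, \cite[Appendix]{JZ}, \cite{OS}}]\label{thm:kielak}
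Let $\Gamma$ be finitely generated, with an RFRS chain $(H_i)$, and let $\sigma_0\subseteq\sigma$ be finite. There are a term $H$ of the chain and a homomorphism $\psi\colon H\to\Z$ such that the elements of $\sigma_0$, regarded as matrices over $\F H$, are invertible over the Novikov rings of both $\psi$ and $-\psi$.
\end{theorem}

Kielak treats $\F=\Q$, and the other two references treat all fields. The result is often quoted with an unspecified subgroup of finite index, but in each of these proofs the subgroup can be taken from the given chain. In the notation of \cite{OS}, one takes $K_{i+1}=\ker(H_i\to H_1(H_i;\Q))$, so that $H_i/K_{i+1}$ is free abelian.

Right-angled Artin groups have RFRS chains whose indices are powers of any given prime \cite[Proposition 1.1 and Lemma 2.1]{KS}. Intersecting such a chain with $\Gamma$ gives one in $\Gamma$. Using the prime $3$, we may assume that the subgroup $H$ in Theorem~\ref{thm:kielak} has odd index.

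\section{The Witt class is a complete invariant}\label{sec:complete}

In this section we prove Theorems~\ref{thmA} and~\ref{thmD}. The first two lemmas hold for any ring with involution $R$. We put $S=R[z^{\pm1}]$, with $\bar z=z^{-1}$, and write $C|_{z=1}$ for $C\otimes_SR$.

\subsection{Novikov acyclic complexes}

\begin{lemma}\label{lem:novikov}
Let $(C,\lambda)$ be a self-dual complex over $S$ that is acyclic over $R((z))$ and over $R((z^{-1}))$. Then $C|_{z=1}$ is neutral.
\end{lemma}

\begin{proof}
Let $Y$ be $C$ regarded as a chain complex of $R$-modules. By \cite[Theorem 2]{Ran95}, $Y$ is homotopy equivalent to a bounded complex of finitely generated projectives. Let $e\colon Y\to C|_{z=1}$ be the projection. The map $\lambda$ identifies the $R$-dual $DY$ with $C\otimes_SR[[z,z^{-1}]]$. Under this identification $De\circ\lambda$ is induced by the map $R\to R[[z,z^{-1}]]$ that sends $1$ to $\sum_{i\in\Z}z^i$. This map fits into a diagram whose rows are short exact sequences:
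\[
\begin{CD}
S @>{1-z}>> S @>{z\mapsto1}>> R\\
@| @VVV @VVV\\
S @>{\mathrm{diag}}>> R((z))\oplus R((z^{-1})) @>{\mathrm{diff}}>> R[[z,z^{-1}]].
\end{CD}
\]
The middle vertical map multiplies by the two expansions of $(1-z)^{-1}$. Tensor the diagram with $C$. The right square is bicartesian, and its lower left corner is acyclic. Hence $e$ is a Lagrangian, and $q(C|_{z=1},V)=h(\chi(Y\otimes V))$ by Lemma~\ref{lem:triangle}.

The lower row shows that $DY$ is equivalent to the suspension of $Y$. So $H_i(Y\otimes V)\cong H_{-1-i}(Y\otimes V)^*$, and $\chi(Y\otimes V)=0$ in $\bar K(\A)$. The upper row shows that $\chi(C|_{z=1})=0$.
\end{proof}

Lemma~\ref{lem:lift} does not provide the data for an algebraic surgery, because its null-homotopy need not be symmetric. The element $1-z$ removes this obstruction. The same element appears in Ranicki's passage from asymmetric to hermitian forms \cite[Chapter 28]{Ran98}. We use symmetric Poincar\'e complexes and algebraic surgery as in \cite[\S1]{Ran92}.

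\begin{lemma}\label{lem:surgery}
Let $(C,\lambda)$ be the self-dual complex underlying a free symmetric Poincar\'e complex of even dimension over $S$. Let $f\colon P\to C$ be a map from a free complex. Suppose that \eqref{eq:PCP} has null-homotopic composite, and is split exact in the homotopy category over $R((z))$ and over $R((z^{-1}))$. Then $C|_{z=1}$ is neutral.
\end{lemma}

\begin{proof}
Let $\varphi$ be the symmetric structure, and put $g=Df\circ\lambda$. The class $x=g_\%\varphi$ lies in the $C_2$-hypercohomology of $DP\otimes_SDP$. Its restriction $\operatorname{res}(x)$ to the trivial group is the homotopy class of $g\circ f$, up to sign, and so is zero. The central element $u=1-z$ satisfies $u\bar u=u+\bar u$. By the projection formula for the transfer,
\[
(ug)_\%\varphi=u\bar u\,x=(u+\bar u)\,x=\operatorname{tr}\big(u\operatorname{res}(x)\big)=0.
\]
So $ug\colon C\to DP$ extends to a symmetric pair. Algebraic surgery on this pair gives a symmetric Poincar\'e complex $C'$ cobordant to $C$. As a complex, $C'$ is the cone of a map from $P$ to the homotopy fibre of $ug$ that lifts $\pm\bar uf$.

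Over either Novikov ring, $u$ is a unit and \eqref{eq:PCP} is split exact. Any such lift is then an equivalence, so $C'$ is acyclic over both rings. By Lemma~\ref{lem:novikov}, $C'|_{z=1}$ is neutral. It is cobordant to $C|_{z=1}$.
\end{proof}

\subsection{Proofs of the classification theorems}

\begin{prop}\label{prop:cover}
Let $\Gamma$ be special and let $M$ be a closed $2k$-manifold over $B\Gamma$. Let $\F=\F_2$, or let $\F=\Q$ and $M$ be oriented. Suppose that $\omega(M)=0$. Then $\Gamma$ has a subgroup $H$ of odd index such that the corresponding cover $M_H$ has a neutral complex $C(M_H;\F H)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cancel}, the intersection form over $\D$ has a Lagrangian. Apply Lemma~\ref{lem:lift} to $C(M;\F\Gamma)$ to obtain $f$ and $\sigma_0$. Choose $H$, of odd index $d$, and $\psi$ as in Theorem~\ref{thm:kielak}. Put $R=\F H$.

Restriction from $\F\Gamma$ to $R$ commutes with duals and takes $C(M;\F\Gamma)$ to $C(M_H;R)$. The latter underlies a symmetric Poincar\'e complex. Restrict \eqref{eq:PCP} to $R$, and extend scalars to $S$ along $\Delta_\psi$. The composite is still null-homotopic. The two ring maps
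\[
\F\Gamma\to M_d(R)\xrightarrow{\Delta_\psi}M_d\big(R((z^{\pm1}))\big),
\]
one for each sign, invert $\sigma_0$. So the sequence is split exact over $R((z))$ and over $R((z^{-1}))$. Setting $z=1$ recovers $C(M_H;R)$, and Lemma~\ref{lem:surgery} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The Witt class $\omega$ vanishes on boundaries and on mapping tori, since their complexes have Lagrangians. So it is defined on $\SKb_n(B\Gamma)$.

Suppose that $\omega(M)=0$. By Proposition~\ref{prop:cover} and Corollary~\ref{cor:criterion}, a cover $M_H$ of odd degree is zero in $\SKb_n(BH)$, and hence in $\SKb_n(B\Gamma)$. Bordism classes over a space are determined by the numbers $\langle w_{i_1}\cdots w_{i_r}c,[M]\rangle$, where $c$ is pulled back from the space \cite[\S17]{CF}. An odd cover does not change them. Thus $[M]=[M_H]=0$ in $\SKb_n(B\Gamma)$. By \eqref{eq:SK}, this proves the second statement, and shows that the kernel of $\omega$ on $\SK_n(B\Gamma)$ is generated by the sphere. The Euler characteristic is injective on this subgroup.
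\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
If $\omega(M)=0$, then Proposition~\ref{prop:cover} and Corollary~\ref{cor:criterion} give $16[M_H]=0$ in $\SKb^{SO}_n(B\Gamma)$. Comparing Pontryagin numbers over $B\Gamma$ shows that $[M_H]=[\Gamma:H]\,[M]$ in $\Omega^{SO}_n(B\Gamma)\otimes\Q$. So $[M]$ has finite order.

For the last statement, pass to a finite cover of $M$ with special fundamental group. Its middle $L^2$-Betti number is still zero, so its Witt class is zero. Rationally, its bordism class over $B\pi_1M$ is a nonzero multiple of $[M]$.
\end{proof}

\section{Aspherical manifolds}\label{sec:aspherical}

In this section we determine when the Witt class of an aspherical manifold vanishes. Throughout, $M$ is closed and aspherical of dimension $n=2k$, the group $\Gamma=\pi_1M$ is special, and $\D=\D_{\F_2\Gamma}$.

\subsection{Anisotropy}
Give $L=\D\otimes_{\F_2}\D$ the diagonal left action of $\Gamma$, and let $\tau$ be the involution that swaps the factors. Poincar\'e duality and Proposition~\ref{prop:flat} give
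\begin{equation}\label{eq:L}
H^i(M;L)\cong\Tor^{\F_2\Gamma}_{n-i}(\D,\D)=
\begin{cases}\D,& i=n,\\ 0,& i\neq n.\end{cases}
\end{equation}
Let $f\colon N\to M$ be a map from a closed $n$-manifold. Poincar\'e duality gives an $\F_2\Gamma$-linear umkehr chain map between the $\Gamma$-covers, from $M$ to $N$. It induces maps $f_!$ on cochains that are natural in the coefficients. The intersection form on $H^k(N;\D)$ is
\[
b(\alpha,\beta)=f_!(\alpha\cup\beta)\in H^n(M;L)=\D.
\]
As explained in the introduction, part (1) of the next result and the case $f=\id$ of part (2) should be compared with \cite{Links,Singer}.

\begin{prop}\label{prop:aniso}\leavevmode
\begin{enumerate}
\item $H^j(M;\D)=0$ for $j\neq k$, and so $\dim_\D H^k(M;\D)=|\chi(M)|$.
\item If $\alpha\in H^k(N;\D)$ satisfies $b(\alpha,\alpha)=0$, then $f_!\alpha=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Form the double complex $K^{p,q}=C^p(M;L)$, for $q\geq0$, with total differential $\delta+(1+\tau)$. For a total cochain $\eta$, let $\eta_p$ be its component of cochain degree $p$. The map $x\mapsto x\otimes x$ is an isomorphism of $\Gamma$-modules
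\[
\D\cong\ker(1+\tau)/\operatorname{im}(1+\tau).
\]
If $\eta_p$ takes values in $\ker(1+\tau)$, we write $\bar\eta_p\in C^p(M;\D)$ for its class. A cocycle $\gamma\in C^p(M;\D)$ has a Steenrod square $\mathcal P(\gamma)$ \cite{Ste}. This is the total cocycle of degree $2p$ with components $\gamma\cup_i\gamma\in K^{2p-i,i}$ for $0\leq i\leq p$. Its lowest component is $\gamma\cup_p\gamma$, which is the pointwise tensor square $\gamma\otimes\gamma$.

\emph{Claim.} Let $\zeta$ be a total coboundary of degree $2j$ with $\zeta_p=0$ for $p<j$. Then $\bar\zeta_j$ is a coboundary.

Write $\zeta$ as the coboundary of $\eta$, chosen so that the lowest degree $p$ of a nonzero component of $\eta$ is as large as possible. If $p\geq j$ or $\eta=0$, then $\bar\zeta_j=0$. Suppose that $p<j$. Then $(1+\tau)\eta_p=\zeta_p=0$, so $\eta_p=\gamma\otimes\gamma+(1+\tau)\xi$ for some cochains $\gamma$ and $\xi$. The equation $\zeta_{p+1}=\delta\eta_p+(1+\tau)\eta_{p+1}$ gives $\bar\zeta_{p+1}=\delta\gamma$. If $p=j-1$, we are done. Otherwise $\delta\gamma=0$. Subtract from $\eta$ the total coboundary of $\xi\in K^{p,2j-2-p}$, and the cocycle $\mathcal P(\gamma)$ shifted by $2j-1-2p$ in the $q$-direction. This increases $p$, a contradiction. The claim is proved.

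By \eqref{eq:L}, every total cocycle of degree less than $n$ is a coboundary. A total cocycle $\zeta$ of degree $n$ is a coboundary if $\zeta_n$ is zero in $H^n(M;L)$.

For (1), let $\gamma$ be a cocycle of degree $j<k$. Then $\mathcal P(\gamma)$ is a coboundary, so $\gamma$ is one by the claim. The degrees $j>k$ follow by duality. For (2), form $\mathcal P(\alpha)$ on $N$ and put $\zeta=f_!\mathcal P(\alpha)$. This is a total cocycle on $M$ with no components below degree $k$. Its component $\zeta_n$ represents $b(\alpha,\alpha)=0$, and $\bar\zeta_k=f_!\alpha$ by naturality. Apply the claim.
\end{proof}

Taking $f=\id$, we see that the intersection form of $M$ has no nonzero isotropic vector. Hence
\begin{equation}\label{eq:dich}
\omega(M)=0\iff\chi(M)=0.
\end{equation}

\subsection{Open books and mapping tori}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) implies (2) by \eqref{eq:dich} and Theorem~\ref{thmA}, and (2) implies (3) by \eqref{eq:SK}. Next, (3) implies (4), because a mapping torus is an open book and the mod $2$ degree is a bordism invariant.

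Assume (4), and let $f\colon N\to M$ be a map of odd degree from an open book. Finite covers of open books are open books. So if $\pi_1M$ is only virtually special, we may pull $f$ back to a finite cover and assume that it is special. Since $N$ is zero in $\SKb_n(M)$, the form on $H^k(N;\D)$ has a Lagrangian $U$. By Proposition~\ref{prop:aniso}, $f_!U=0$. The maps $f_!$ and $f^*$ are adjoint, so
\[
f^*H^k(M;\D)\subseteq U^\perp=U\subseteq\ker f_!.
\]
But $f_!f^*$ is the identity, because the degree is odd. Thus $H^k(M;\D)=0$, and $\chi(M)=0$. This argument does not use $n\geq6$.
\end{proof}

By the K\"unneth formula, the middle homology of $M\times\RP^{2j}$ is the orthogonal sum of $H_k(M;\D)\otimes H_j(\RP^{2j};\F_2)$ and a metabolic form. So
\begin{equation}\label{eq:prod}
\omega(M\times\RP^{2j})=\omega(M).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corC}]
The first statement is clear in odd dimensions, and in even dimensions it is the last statement of Theorem~\ref{thmB}. If $M\times\RP^2$ is an open book, then its Witt class vanishes, and $\chi(M)=0$ by \eqref{eq:prod} and \eqref{eq:dich}.

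Conversely, let $\chi(M)=0$. By the same two formulas and Theorem~\ref{thmA}, $M\times\RP^2$ is zero in $\SKb_{n+2}(B\Gamma)$. So its complex over $\F_2\Gamma$ is neutral. Its fundamental group is $\Gamma\times C_2$, and $C_2$ reverses orientation. By Proposition~\ref{prop:coeff}(1) and Theorem~\ref{thm:neutral}, its class in $\LAsy(\Z[\Gamma\times C_2])$ is zero. It is an open book by Theorem~\ref{thm:quinn}.
\end{proof}

\begin{example}\label{ex:surface}
Let $\Sigma$ be a closed orientable surface of genus at least two. Its fundamental group $\Gamma$ is special \cite{CW}. Let $n\geq2$ be even. The group $\mathfrak N_n(\Sigma)$ is generated by products of closed manifolds with a point, a circle, or $\Sigma$ itself. Products with a circle are mapping tori. The groups $\SKb_{2j}(\mathrm{pt})$ have order two and are generated by $\RP^{2j}$ \cite[Chapter 1]{KKNO}. So $\SKb_n(\Sigma)$ is generated by $\RP^n$, with a constant map, and by $\Sigma\times\RP^{n-2}$. The first has odd Euler characteristic. The second has even Euler characteristic, and its Witt class is nonzero by \eqref{eq:prod} and \eqref{eq:dich}. It follows from \eqref{eq:SK} that
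\[
\SK_n(\Sigma)\cong\Z\oplus\Z/2.
\]
In equivariant terms, the free $\Gamma$-manifold $\mathbb H^2\times\RP^{n-2}$ is not cut-and-paste equivalent to $\Gamma\times Y$ for any closed $Y$. Yet the two have the same single slice type, and $Y=\Sigma\times\RP^{n-2}$ even gives the same orbit space.
\end{example}

\end{document}
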